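\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\trace}{\operatorname{tr}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\bigskip}

\begin{document}
\title{A Short Proof of Duality for the\\ Matrix Monge-Kantorovich Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Gangbo, Georgiou and Tannenbaum proved that the least action needed to carry one density matrix to another equals a supremum over subsolutions of a matrix Hamilton-Jacobi equation. In this note we obtain their theorem from one application of the Hahn-Banach extension theorem in $L^2$. The extended functional is itself an optimal path, so a minimizer comes with the duality formula. The proof uses no minimax theorem, compactness argument or Legendre transform, and it allows singular endpoints. Conservation of the Hamiltonian and the Lax-Hopf-Oleinik type identity follow.
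\end{abstract}

\section{Introduction}

Optimal mass transport asks for the cheapest way to rearrange one probability distribution into another. Since the work of Kantorovich, duality has been its main tool; see \cite{Villani}. For the quadratic cost, Benamou and Brenier \cite{BB} recast the problem as the minimization of kinetic energy along solutions of a continuity equation. The dual variables are then subsolutions of a Hamilton-Jacobi equation.

The dynamic formulation was carried over to density matrices by Chen, Georgiou and Tannenbaum \cite{CGT} and by Carlen and Maas \cite{CM}. For the model of \cite{CGT}, \textbf{\emph{strong duality}} is the main theorem of Chen, Gangbo, Georgiou and Tannenbaum \cite[Theorem 22]{CGGT}. They compute the convex envelope and Legendre transform of the action, find a minimizer by weak compactness, apply a minimax theorem on balls of a Sobolev space, and let the radius grow by a second compactness argument. The shortest earlier proof we know is that of Wirth \cite{Wirth}, which covers a larger class of metrics and follows the argument of Erbar, Maas and Wirth for graphs \cite{EMW}. It applies Fenchel-Rockafellar duality to the indicator function of the Hamilton-Jacobi constraint, as do Li and Zou for matrix-valued measures \cite{LZ}. On that route one computes two conjugate functionals, identifies one of them with the action by approximation, and checks a constraint qualification. The last point is delicate, because a pointwise constraint has empty interior in $L^2$.

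The present note removes these steps. We replace the constraint by the integral of the largest eigenvalue of the Hamilton-Jacobi expression. This is a finite convex function on $L^2$, and after adding the dual value it dominates the dual objective. Any dominated linear extension of the objective is represented by a pair of $L^2$ functions. Two explicit test functions show that this pair is an optimal density and momentum.

Several ingredients are borrowed. The eigenvalue function appears, with the opposite sign, as $J$ in \cite{CGGT}, and its analogue on graphs is the Hamiltonian of Gangbo, Li and Mou \cite{GLM}. Correcting a potential by a multiple of the identity is the device of \cite[Lemma 20]{CGGT}. Weak duality is the usual computation, and regularizing $\rho$ to $\rho+\delta I$ in a test function also occurs in \cite{EMW,Wirth}. The Hahn-Banach theorem has been used directly for other transport dualities, by Edwards \cite{Edwards} and by Baradat and Lavenant \cite{BL}. Our contribution is the use of the eigenvalue function as the dominating function, and the shorter proof that results. That proof consists of Lemmas \ref{lem:weak} and \ref{lem:square}, Proposition \ref{prop:weak} and the three steps following Theorem \ref{thm:main}. No result of the papers above is assumed.

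\section{Continuity equation and Wasserstein distance}

We keep the notation of \cite{CGGT}. Let $\cH$ and $\cS$ be the Hermitian and skew-Hermitian $n\times n$ matrices. Let $\cH_+$ and $\cH_{++}$ be the positive semidefinite and positive definite ones, and let $\cD\subset\cH_+$ and $\cD_+\subset\cH_{++}$ consist of those of trace one. An element $m$ of $\cM:=\mathbb C^{nN\times n}$ is a column of $N$ square blocks $m_k$, and $m_*$ is the column with blocks $m_k^*$. Square matrices multiply such columns block by block. We regard $\cH$ and $\cM$ as real Euclidean spaces with
\[
\langle X;Y\rangle=\trace(XY),\qquad m\cdot b=\operatorname{Re}\trace(m^*b),
\]
and write $\|\cdot\|$ for both norms.

Fix $L_1,\dots,L_N\in\cH$. The \textbf{\emph{gradient}} $\nabla_L:\cH\to\cS^N$ and its adjoint are
\[
\nabla_LX=(L_kX-XL_k)_{k=1}^N,\qquad \nabla_L^*Y=\sum_{k=1}^N(L_kY_k-Y_kL_k).
\]
Note that $\nabla_LI=0$. Since $\frac12(m-m_*)$ is the orthogonal projection of $m$ onto $\cS^N$,
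\begin{equation}\label{eq:adjoint}
m\cdot\nabla_LX=\bigl\langle\tfrac12\nabla_L^*(m-m_*);X\bigr\rangle\qquad(X\in\cH,\ m\in\cM).
\end{equation}
The \textbf{\emph{Wasserstein distance}} of \cite{CGT} between $\rho_0,\rho_1\in\cD_+$ is given by
\begin{equation}\label{eq:W2}
W_2(\rho_0,\rho_1)^2=\inf\Bigl\{\int_0^1\trace(\rho v^*v)\,dt\ \Big|\ \dot\rho=\tfrac12\nabla_L^*(v\rho+\rho v),\ \rho(0)=\rho_0,\ \rho(1)=\rho_1\Bigr\},
\end{equation}
where $\rho\in C^1([0,1];\cD_+)$ and $v:(0,1)\to\cS^N$ is Borel.

The duality theorem is stated in terms of the momentum $m=v\rho$. From now on $\rho_0,\rho_1\in\cD$ are fixed, and $E$ is the real Hilbert space
\[
E:=L^2(0,1;\cH)\times L^2(0,1;\cM).
\]
We call $(\rho,m)\in E$ \textbf{\emph{admissible}} if
\begin{equation}\label{eq:CE}
\dot\rho=\tfrac12\nabla_L^*(m-m_*),\qquad\rho(0)=\rho_0,\quad\rho(1)=\rho_1.
\end{equation}
The equation is meant in the sense of distributions. It forces $\rho\in W^{1,2}$, so the boundary values make sense. Taking $X=I$ in \eqref{eq:adjoint} shows that it also forces $\trace\rho\equiv1$. For $\lambda\in W^{1,1}(0,1;\cH)$ put
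\[
\ell(\lambda):=\langle\lambda(1);\rho_1\rangle-\langle\lambda(0);\rho_0\rangle.
\]

\begin{lemma}\label{lem:weak}
A pair $(\rho,m)\in E$ is admissible if and only if
\begin{equation}\label{eq:weakCE}
\int_0^1\bigl(\langle\rho;\dot\lambda\rangle+m\cdot\nabla_L\lambda\bigr)\,dt=\ell(\lambda)\qquad\text{for all }\lambda\in C^1([0,1];\cH).
\end{equation}
\end{lemma}
\begin{pf}
By \eqref{eq:adjoint}, the differential equation in \eqref{eq:CE} is \eqref{eq:weakCE} for $\lambda$ compactly supported in $(0,1)$. When it holds, every $\lambda\in W^{1,1}$ satisfies
\begin{equation}\label{eq:product}
\frac{d}{dt}\langle\lambda;\rho\rangle=\langle\rho;\dot\lambda\rangle+m\cdot\nabla_L\lambda\quad\text{a.e.}
\end{equation}
The integral in \eqref{eq:weakCE} is then $\langle\lambda(1);\rho(1)\rangle-\langle\lambda(0);\rho(0)\rangle$. This equals $\ell(\lambda)$ for all $\lambda$ exactly when the boundary conditions hold.
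\end{pf}

\section{Relaxation of the action}

The function $F:\cH\times\cM\to[0,\infty]$ of \cite{CGGT} is defined as follows. For $\rho\in\cH_{++}$,
\[
F(\rho,m)=\tfrac12\trace(m^*m\rho^{-1}).
\]
For singular $\rho\in\cH_+$, it is the lower limit of $F(\rho',m')$ as $(\rho',m')\to(\rho,m)$ with $\rho'\in\cH_{++}$. For $\rho\notin\cH_+$, it is $\infty$. Thus $F$ is lower semicontinuous by construction. The \textbf{\emph{action}} of a pair $(\rho,m)\in E$ is $\int_0^1F(\rho,m)\,dt$. All else that we need about $F$ comes from completing a square.

\begin{lemma}\label{lem:square}
Let $\rho\in\cH_+$ and $m\in\cM$.
\begin{enumerate}
\item[(i)] For every $b\in\cM$, we have $m\cdot b-\frac12\langle\rho;b^*b\rangle\le F(\rho,m)$.
\item[(ii)] For $\delta>0$ and $b=m(\rho+\delta I)^{-1}$, we have $m\cdot b-\frac12\langle\rho;b^*b\rangle\ge F(\rho+\delta I,m)$.
\end{enumerate}
\end{lemma}
\begin{pf}
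If $\rho>0$, the two sides of (i) differ by $\frac12\|m\rho^{-1/2}-b\rho^{1/2}\|^2$. The left side is continuous in $(\rho,m)$, so (i) passes to singular $\rho$. For the $b$ in (ii), the square vanishes at $(\rho+\delta I,m)$. Replacing $\rho+\delta I$ by $\rho$ can only increase the left side.
\end{pf}

\section{Strong duality and its consequences}

A \textbf{\emph{subsolution}} is a path $\lambda\in W^{1,1}(0,1;\cH)$ such that
\[
\dot\lambda+\tfrac12(\nabla_L\lambda)^*(\nabla_L\lambda)\le0\quad\text{a.e. on }(0,1).
\]
The primal and dual values are
\begin{align*}
i_0&:=\inf\Bigl\{\int_0^1F(\rho,m)\,dt\ \Big|\ (\rho,m)\text{ is admissible}\Bigr\},\\
j_0&:=\sup\bigl\{\ell(\lambda)\ \big|\ \lambda\text{ is a subsolution of class }C^1\bigr\}.
\end{align*}
Since $\lambda=0$ is a subsolution, $j_0\ge0$.

\begin{prop}\label{prop:weak}
Every subsolution $\lambda$ satisfies $\ell(\lambda)\le i_0$.
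\end{prop}
\begin{pf}
Let $(\rho,m)$ be admissible with finite action, so that $\rho\ge0$ a.e. By \eqref{eq:product} and Lemma \ref{lem:square}(i),
\begin{equation}\label{eq:pointwise}
\frac{d}{dt}\langle\lambda;\rho\rangle\le m\cdot\nabla_L\lambda-\tfrac12\bigl\langle\rho;(\nabla_L\lambda)^*(\nabla_L\lambda)\bigr\rangle\le F(\rho,m)\quad\text{a.e.}
\end{equation}
Integrate over $(0,1)$.
\end{pf}

We use the \textbf{\emph{Hahn-Banach theorem}} as stated in \cite[Theorem III.5]{RS}: \emph{if $p$ is a real-valued convex function on a real vector space, a linear functional on a subspace that is at most $p$ there has a linear extension that is at most $p$ everywhere.} This is the familiar sublinear version applied to $x\mapsto\inf_{s>0}p(sx)/s$.

\begin{thm}[Strong duality]\label{thm:main}
Let $\rho_0,\rho_1\in\cD$. Then $i_0=j_0$, and the infimum is attained whenever it is finite. The supremum is the same over subsolutions of class $C^1$, $W^{1,2}$ or $W^{1,1}$. The common value is finite if $\rho_0,\rho_1\in\cD_+$ and $\rho_1-\rho_0\in\ker(\nabla_L)^\perp$.
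\end{thm}

Under the hypotheses of its last sentence, and with subsolutions in $W^{1,2}$, this is \cite[Theorem 22]{CGGT}.

\begin{pf}
Under those hypotheses $\rho_1-\rho_0=\nabla_L^*w$ for some $w\in\cS^N$. The segment $\rho=(1-t)\rho_0+t\rho_1$ with $m\equiv w$ is then admissible and has finite action. For the other assertions, by Proposition \ref{prop:weak} it suffices to assume $j_0<\infty$ and to find an admissible pair of action at most $j_0$.

\emph{Step 1: domination.} For $(a,b)\in\cH\times\cM$, let $h(a,b)$ be the largest eigenvalue of $a+\frac12b^*b$:
\[
h(a,b)=\max_{x\in\mathbb C^n,\ |x|=1}\bigl\{x^*ax+\tfrac12|bx|^2\bigr\}.
\]
The function $h$ is continuous and convex, and $|h(a,b)|\le\|a\|+\frac12\|b\|^2$. Hence
\[
p(a,b):=j_0+\int_0^1h(a,b)\,dt
\]
is real-valued and convex on $E$, and bounded on the unit ball. For any $\lambda\in C^1([0,1];\cH)$, the path
\[
\bar\lambda(t):=\lambda(t)-\Bigl(\int_0^th(\dot\lambda,\nabla_L\lambda)\,ds\Bigr)I
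\]
is a $C^1$ subsolution, because $\nabla_LI=0$. As $\trace\rho_1=1$, the inequality $\ell(\bar\lambda)\le j_0$ reads
\begin{equation}\label{eq:dom}
\ell(\lambda)\le p(\dot\lambda,\nabla_L\lambda).
\end{equation}

\emph{Step 2: extension.} If $(\dot\lambda,\nabla_L\lambda)=0$, then \eqref{eq:dom} gives $s\ell(\lambda)\le j_0$ for all real $s$, so $\ell(\lambda)=0$. Therefore $(\dot\lambda,\nabla_L\lambda)\mapsto\ell(\lambda)$, for $\lambda\in C^1$, is a well-defined linear functional on a subspace of $E$. By \eqref{eq:dom} and the Hahn-Banach theorem, it extends to a linear functional on $E$ that is at most $p$. The extension is bounded above on the unit ball, so it is the inner product with some $(\rho,m)\in E$. The fact that it is an extension is \eqref{eq:weakCE}, so $(\rho,m)$ is admissible. The fact that it is at most $p$ gives
\begin{equation}\label{eq:key}
\int_0^1\bigl(\langle\rho;a\rangle+m\cdot b\bigr)\,dt\le j_0\qquad\text{whenever }(a,b)\in E\text{ and }h(a,b)\le0\text{ a.e.}
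\end{equation}

\emph{Step 3: two test pairs.} Write $\rho=\rho^+-\rho^-$ with $\rho^\pm\ge0$ and $\rho^+\rho^-=0$. Taking $(a,b)=(-s\rho^-,0)$ in \eqref{eq:key} gives $s\int_0^1\|\rho^-\|^2dt\le j_0$ for all $s>0$. Thus $\rho\ge0$. Next, for $\epsilon>0$, take
\[
\delta(t)=\epsilon\bigl(1+\|m(t)\|\bigr),\qquad b=m(\rho+\delta I)^{-1},\qquad a=-\tfrac12b^*b.
\]
Then $\|b\|\le1/\epsilon$, so $(a,b)\in E$, and $h(a,b)=0$. By Lemma \ref{lem:square}(ii) and \eqref{eq:key},
\[
\int_0^1F(\rho+\delta I,m)\,dt\le j_0.
\]
Let $\epsilon\to0$. The lower semicontinuity of $F$ and Fatou's lemma give $\int_0^1F(\rho,m)\,dt\le j_0$.
\end{pf}

\begin{remark}\label{rem:general}
The proof is not tied to this particular action. Let $\sigma\mapsto M_\sigma$ map $\cH_+$ to the nonnegative symmetric operators on $\cM$. Assume that this map is continuous, concave and positively $1$-homogeneous, and that on $\cH_{++}$ it is $C^1$ with invertible values. These are the properties of the operator means used in \cite{Wirth}; the case above is $M_\sigma b=b\sigma$. Extend $F(\sigma,m)=\frac12m\cdot M_\sigma^{-1}m$ from $\cH_{++}$ as before, set
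\[
h(a,b)=\max_{\sigma\in\cD}\bigl\{\langle\sigma;a\rangle+\tfrac12b\cdot M_\sigma b\bigr\},
\]
and define subsolutions by $h(\dot\lambda,\nabla_L\lambda)\le0$. Lemma \ref{lem:square}(i) holds with $b\cdot M_\rho b$ in place of $\langle\rho;b^*b\rangle$, and only the second test pair needs a change. Put $r=\rho+\delta I$ and $b=M_r^{-1}m$, and let $-a$ be the gradient of $\sigma\mapsto\frac12b\cdot M_\sigma b$ at $r$. By concavity and homogeneity, $\langle\sigma;a\rangle+\frac12b\cdot M_\sigma b\le0$ for all $\sigma\ge0$, with equality at $\sigma=r$. Hence $h(a,b)\le0$, $a\le0$ and
\[
\langle\rho;a\rangle+m\cdot b\ge\langle r;a\rangle+m\cdot b=F(r,m).
\]
The pair $(a,b)$ is bounded, since $M_r\ge\delta M_I$ and $\delta\trace(-a)\le\frac12m\cdot b$. So Theorem \ref{thm:main} holds in this setting too.
\end{remark}

We return to the original $F$ and derive the other main result of \cite{CGGT}, their Theorem 23. It involves $W_2$, which we first relate to $i_0$ by a standard smoothing argument. Since $F(\rho,cm)=c^2F(\rho,m)$ for $c>0$, rescaling a solution of the continuity equation from an interval of length $T$ to $[0,1]$ multiplies its action by $T$.

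\begin{prop}\label{prop:W2}
If $\rho_0,\rho_1\in\cD_+$, then $W_2(\rho_0,\rho_1)^2=2i_0$.
\end{prop}
\begin{pf}
If $(\rho,v)$ has finite cost in \eqref{eq:W2}, then $(\rho,v\rho)$ is admissible and $2F(\rho,v\rho)=\trace(\rho v^*v)$. Hence $2i_0\le W_2^2$.

Conversely, let $i_0<\infty$. Integrating \eqref{eq:CE} shows that $\rho_1-\rho_0$ is in the range of $\nabla_L^*$, so the segment in the proof of Theorem \ref{thm:main} is available. By Lemma \ref{lem:square} and lower semicontinuity, $F$ is a supremum of linear functions on $\cH_+\times\cM$, and so is convex. Extend a minimizer by $(\rho_0,0)$ for $t<0$ and by $(\rho_1,0)$ for $t>1$. Convolve it with a mollifier supported in $[-\eta,\eta]$, and rescale $[-\eta,1+\eta]$ to $[0,1]$. By Jensen's inequality the action is now at most $(1+2\eta)i_0$. A convex combination with the segment, given weight $\eta$, is a smooth admissible pair $(\rho,m)$ with $\rho(t)\in\cD_+$ and action at most $i_0+O(\eta)$.

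The map $v\mapsto v\rho+\rho v$ is positive definite on $\cS^N$, so there is a smooth $\cS^N$-valued $v$ with $v\rho+\rho v=m-m_*$. Then $(\rho,v)$ competes in \eqref{eq:W2}. As $m$ and $v\rho$ have the same projection onto $\cS^N$, we have $m\cdot v=\trace(\rho v^*v)$. Lemma \ref{lem:square}(i) with $b=v$ gives $\trace(\rho v^*v)\le2F(\rho,m)$. Let $\eta\to0$.
\end{pf}

For singular endpoints we take $W_2^2:=2i_0$ as the definition.

\begin{thm}[Conservation of the Hamiltonian]
Let $\rho_0,\rho_1\in\cD$ with $i_0<\infty$, and let $(\rho,m)$ be a minimizer.
\begin{enumerate}
\item[(i)] $F(\rho(t),m(t))=i_0$ for almost every $t$.
\item[(ii)] $W_2(\rho(s),\rho(t))=(t-s)W_2(\rho_0,\rho_1)$ for $0\le s\le t\le1$.
\item[(iii)] If $\lambda$ is a subsolution with $\ell(\lambda)=j_0$, then
\[
\langle\lambda(t);\rho(t)\rangle=\langle\lambda(0);\rho_0\rangle+\frac{W_2(\rho_0,\rho(t))^2}{2t},\qquad 0<t\le1.
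\]
\end{enumerate}
\end{thm}
\begin{pf}
(i) Put $e=F(\rho,m)$. For $\epsilon>0$ let
\[
c=\epsilon+\int_0^1\sqrt e\,dt,\qquad u=\frac{\epsilon+\sqrt e}{c},\qquad\theta(t)=\int_0^tu\,ds,
\]
so that $\theta(1)=1$. If $\lambda$ is a $C^1$ subsolution, then $\mu=\lambda\circ\theta\in W^{1,1}$ satisfies $\ell(\mu)=\ell(\lambda)$ and $\dot\mu+\frac u2(\nabla_L\mu)^*(\nabla_L\mu)\le0$. By \eqref{eq:product} and Lemma \ref{lem:square}(i) with $b=u\nabla_L\mu$,
\[
\frac{d}{dt}\langle\mu;\rho\rangle\le\frac eu\le c\sqrt e\quad\text{a.e.}
\]
Integrate, take the supremum over $\lambda$, and let $\epsilon\to0$. Theorem \ref{thm:main} yields $\int_0^1e\,dt=j_0\le(\int_0^1\sqrt e\,dt)^2$. This is the equality case of the Cauchy-Schwarz inequality, so $e$ is constant a.e.

(ii) Let $s<t$. By (i), the restriction of $(\rho,m)$ to $[s,t]$, rescaled to $[0,1]$, has action $(t-s)^2i_0$. It is optimal between $\rho(s)$ and $\rho(t)$, since a cheaper path could be rescaled and spliced into $(\rho,m)$.

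(iii) Since $\ell(\lambda)=i_0$, equality holds a.e. in \eqref{eq:pointwise}. By (i), $\langle\lambda(t);\rho(t)\rangle-\langle\lambda(0);\rho_0\rangle=ti_0$. By (ii), $W_2(\rho_0,\rho(t))^2=2t^2i_0$.
\end{pf}

\section{Conclusions and further research}

Strong duality for the matrix Monge-Kantorovich problem rests on conservation of the trace, which gives the bound \eqref{eq:dom}, and on completing a square. Optimal paths that touch the boundary of $\cD$ need no separate treatment, and the kernel of $\nabla_L$ matters only for finiteness of the value.

Like the theorem of \cite{CGGT}, ours does not assert that the dual supremum is attained. On graphs, maximizers are obtained in \cite{GLM} after enlarging the class of potentials. Wirth \cite{Wirth} raises this question for matrices, along with duality in infinite dimensions. Since the argument above uses no compactness of paths, it may be a convenient starting point for the latter.

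\end{document}
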